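# Odd induced subgraphs with m/278 edges and with n/4 vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ai, Guo, Gutin and Zhou recently proved that every graph with $m$ edges has an induced subgraph with all degrees odd and at least $m/2808$ edges. We improve this to $m/278$, and to $(1/112-o(1))m$ when the average degree tends to infinity. We also prove that every graph with $n$ non-isolated vertices has an odd induced subgraph on at least $n/4$ vertices, improving Zeng's bound $n/5$.

## 1. Introduction

Graphs are finite and simple. A vertex set is *odd* (*even*) if it induces a subgraph with all degrees odd (even). Let $f_o(G)$ be the maximum size of an odd set of $G$. Let $f_o^*(G)$ and $f_e^*(G)$ be the maximum numbers of edges induced by an odd set and by an even set. Throughout, $G$ has $m$ edges and $n$ non-isolated vertices.

**Previous results.** Scott [10] asked whether $f_o^*(G)\ge cm$ for an absolute constant $c>0$. Liu [7] proved $f_o^*(G)=\Omega(m^{4/7})$. Ai, Guo, Gutin and Zhou [1] answered the question by proving
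$$m\le 1928f_o^*(G)+88n,\qquad f_o^*(G)\ge \frac m{2808}.$$
They also proved $f_e^*(G)\ge(m-11n)/120$. To our knowledge these are the best bounds to date.

For vertices, Ferber and Krivelevich [4] proved $f_o(G)\ge n/10^4$. The constant was raised to $2/21$ by Gutin, Hao and Zhou [6] and to $1/5$ by Zeng [11]. For arbitrarily prescribed degree parities, the best known constant is $2/11$, due to Guo et al. [5].

**New results.** We improve each of these bounds.

**Theorem 1.** Every graph $G$ satisfies

- (a) $f_o^*(G)\ge m/278$;
- (b) $m\le148f_o^*(G)+18n$;
- (c) $m\le112f_o^*(G)+O(n)$, with an absolute implied constant.

**Theorem 2.** Every graph $G$ has a random odd set that contains each non-isolated vertex with probability at least $1/4$. In particular, $f_o(G)\ge n/4$. Moreover, for every $\ell:V(G)\to\mathbb F_2$, there is an induced subgraph on at least $n/4$ vertices in which each vertex $v$ has degree $\ell_v$ modulo $2$.

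**Theorem 3.** Let $\mathcal M$ be any set of pairs of vertices of a graph on $s$ vertices. Then some even set contains at least $(|\mathcal M|-4.6s)/32$ pairs of $\mathcal M$, and some even set contains at least $|\mathcal M|/28-O(s)$ of them. In particular, $f_e^*(G)\ge(m-4.6n)/32$.

The complement of $C_7$ shows that the constant in Theorem 1(a) cannot exceed $1/14$, and that the one in Theorem 2 cannot exceed $2/7$ [1, 3]. We do not determine the optimal constants.

**Method and credit.** From [1] we take the random even set (Lemma 6, reproved here) and the strategy of bounding its entropy along a random order. The use of private neighbours goes back to Scott [9] and appears in [1, 11]. Biased sampling of a dominating set appears in [5, 11].

There are three new ingredients.

1. A random *odd* set on which every non-trivial parity is nearly balanced (Section 3).
2. A stronger inequality for pairs, obtained by linear regression along a balanced non-uniform random order (Section 4).
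3. A reduction from odd sets to even sets that loses a factor close to $4$, where [1] loses about $16$ (Section 5).

## 2. Systems

We use cosets of Bouchet's isotropic systems [2], with their usual minors and connectivity function. We prove the facts we need.

Let $K=\mathbb F_2^2$. For a finite set $V$ and $x\in K^V$, write $x_v=(a_v,b_v)$. Equip $K^V$ with the form $\langle x,x'\rangle=\sum_v(a_vb'_v+a'_vb_v)$. A *system* on $V$ is a coset $\Lambda$ of a subspace $L\subseteq K^V$ with $L=L^\perp$. Thus $\dim\Lambda=|V|$. Let $N(\Lambda)$ be the set of $x\in\Lambda$ with $x_v\neq0$ for all $v$.

Let $\pi(x)=\sum_v(a_v+1)(b_v+1)\in\mathbb F_2$ be the parity of the number of zero coordinates of $x$. We have
$$\pi(x+w+w')+\pi(x+w)+\pi(x+w')+\pi(x)=\langle w,w'\rangle, \tag{1}$$
so $\pi$ is affine on every system. Put $\Lambda^0=\{x\in\Lambda:\pi(x)=0\}$, which contains $N(\Lambda)$. Call $\Lambda$ *even* if $\Lambda^0=\Lambda$. By (1), any $|V|$-dimensional affine subspace of $K^V$ on which $\pi$ vanishes is an even system.

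**Connectivity.** For $S\subseteq V$, let $L_S$ consist of the vectors of $L$ supported on $S$, and put $\kappa(S)=|S|-\dim L_S\ge0$. The projection of $L$ to $K^S$ is the orthogonal complement of $L_S$ in $K^S$, so it has dimension $|S|+\kappa(S)$. The kernel of this projection is $L_{V\setminus S}$, and hence $\kappa(S)=\kappa(V\setminus S)$.

Since $L_S+L_{S'}\subseteq L_{S\cup S'}$ and $L_S\cap L_{S'}=L_{S\cap S'}$, the function $\kappa$ is submodular. Call $\Lambda$ *connected* if $\kappa(S)\ge1$ whenever $\emptyset\ne S\ne V$.

**Minors.** Suppose that $\kappa(\{v\})=1$, so that $x_v$ takes all four values on $\Lambda$. Define
$$\nu_1=a_v+1,\qquad \nu_2=b_v+1,\qquad \nu_3=a_v+b_v+1. \tag{2}$$
These functions sum to $1$ in $\mathbb F_2$, and exactly one of them equals $1$ when $x_v\ne0$. On the hyperplane $\Lambda_t=\{x\in\Lambda:\nu_t(x)=0\}$ we have $x_v\ne0$.

Deleting the coordinate $v$ is injective on $\Lambda$, because $L_{\{v\}}=0$. It maps $\Lambda_t$ onto a system on $V-v$. Indeed, the dimension is $|V|-1$, and the $v$-coordinates of differences of points of $\Lambda_t$ lie in a one-dimensional space, so they contribute nothing to the form. We identify $\Lambda_t$ with this system and call it a *minor at $v$*. The identification preserves the number of zero coordinates.

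If instead $\kappa(\{v\})=0$, then $\Lambda=B\times\Lambda'$, where $B\subseteq K$ has two points and $\Lambda'$ is a system on $V-v$. If $\Lambda$ is even, then $0\notin B$ and $\Lambda'$ is even.

**Graphs.** Let $A$ be the adjacency matrix of a graph $G$ on $V$, and let $\ell\in\mathbb F_2^V$. Then
$$\Lambda_{G,\ell}=\bigl\{(y_v+1,\ (Ay)_v+\ell_v+1)_{v\in V}: y\in\mathbb F_2^V\bigr\}$$
is a system. Its nowhere-zero vectors correspond to the sets $\operatorname{supp}y$ in which each vertex $v$ has degree $\ell_v$ modulo $2$. Since $y^\top Ay=0$, we have $\pi=\sum_v\ell_vy_v$. Also $\kappa(S)=\operatorname{rank}A_{V\setminus S,S}$, so the system is connected if $G$ is.

The first lemma is a form of Gallai's partition theorem [8, Problem 5.17].

**Lemma 4.** If $\Lambda$ is even and $z\in L$, then there is $x$ with $x,x+z\in N(\Lambda)$.

*Proof.* Induct on $|V|$, the case $V=\emptyset$ being trivial. Take $v\in V$. If $\kappa(\{v\})=0$, apply induction to $\Lambda'$. Otherwise one of the functions (2) is invariant under translation by $z$, and we apply induction to the corresponding minor. ∎

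**Lemma 5.** Let $N_1,\dots,N_r$ partition a finite set, and let $0<\beta\le1/r$. Suppose that probability measures $\mu_1,\dots,\mu_r$ satisfy $\mu_t(N_s)\ge\beta$ for $s\ne t$. Then some convex combination $\mu$ of them satisfies $\mu(N_s)\ge\beta$ for all $s$.

*Proof.* Given $w_1,\dots,w_r\ge0$, choose $t$ with $w_t$ smallest. Then
$$\sum_sw_s\mu_t(N_s)\ge w_t+\beta\sum_s(w_s-w_t)\ge\beta\sum_sw_s.$$
The minimax theorem gives the result. ∎

Entropy $H$ is measured in bits. Put $\gamma=\log_2(3/2)>0.5849$. The next lemma is essentially [1, Lemma 3.3].

**Lemma 6.** For every even system $\Lambda$ there is a random $X\in N(\Lambda)$ such that

- (i) every non-constant affine $g:\Lambda\to\mathbb F_2$ takes each value at $X$ with probability at least $1/3$;
- (ii) $H(\Phi(X))\ge\gamma\dim\Phi(\Lambda)$ for every affine map $\Phi$ on $\Lambda$.

*Proof.* Induct on $|V|$, the empty case being trivial. Take $v\in V$, and write $k=\dim\Phi(\Lambda)$.

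Suppose that $\kappa(\{v\})=0$. Take the product of the uniform measure on $B$ and the measure for $\Lambda'$. It is invariant under translation by the non-zero vector $w\in L_{\{v\}}$. Maps invariant under $w$ are handled by induction. Any other $g$ gives a fair bit. For any other $\Phi$, put $u=\Phi(x+w)-\Phi(x)\ne0$. Then
$$H(\Phi(X))=1+H(\Phi(X)\bmod u)\ge1+\gamma(k-1)\ge\gamma k.$$

Now suppose that $\kappa(\{v\})=1$. The three minors are even; let $\mu_t$ be their measures. For $s\ne t$, the function $\nu_s$ is non-constant on $\Lambda_t$, so $\mu_t(\nu_s=1)\ge1/3$. By Lemma 5, some mixture $\mu=\sum\lambda_t\mu_t$ has $\mu(\nu_s=1)=1/3$ for all $s$. A non-constant affine function either equals some $\nu_t$ or $\nu_t+1$, or is non-constant on all three minors. This proves (i).

Let $\bar\mu$ and $\bar\mu_t$ be the images of these measures under $\Phi$. With $D$ denoting relative entropy,
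$$H(\bar\mu)=\sum_{t:\lambda_t>0}\lambda_t\bigl(H(\bar\mu_t)+D(\bar\mu_t\|\bar\mu)\bigr).$$
If $\Phi(\Lambda_t)=\Phi(\Lambda)$, then $H(\bar\mu_t)\ge\gamma k$. Otherwise $\Phi(\Lambda_t)$ has dimension $k-1$ and preimage $\Lambda_t$, so its $\bar\mu$-measure is $2/3$. In that case $H(\bar\mu_t)\ge\gamma(k-1)$ and $D(\bar\mu_t\|\bar\mu)\ge\gamma$. This proves (ii). ∎

## 3. A random odd set

Call a probability measure $\mu$ on $N(\Lambda)$ *good* if $\mu(g=1)\ge1/4$ for every affine $g:\Lambda\to\mathbb F_2$ that does not vanish identically on $\Lambda^0$.

**Theorem 7.** Every connected system on a non-empty set has a good measure. In particular, it has a nowhere-zero vector.

The induction needs a structural lemma.

**Lemma 8.** Let $\Lambda$ be connected with $|V|\ge2$. Then either all three minors at some $v$ are connected, or $|V|\ge3$ and $\kappa(\{u,v\})=1$ for some $u\ne v$.

*Proof.* If $|V|=2$, all minors are connected. Let $|V|\ge3$. Choose an inclusion-minimal $S\subsetneq V$ with $|S|\ge2$ and $\kappa(S)=1$; the complement of a point is a candidate. We may assume that $|S|\ge3$.

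Take $v\in S$, and suppose that a minor at $v$ is not connected. Let $P,R$ be a partition of $V-v$ into non-empty sets of connectivity $0$ in that minor. The direction vectors of the minor supported on $P$ lift to a $|P|$-dimensional subspace of $L_{P+v}$, whose $v$-coordinates lie in a one-dimensional space. Hence $\kappa(P)\le 1$ and $\kappa(P+v)\le1$. The same holds for $R$.

We claim that $R\not\subseteq S$ implies $S\cap P=\emptyset$. For $Y\in\{P,P+v\}$ we then have $S\cup Y\ne V$, so submodularity gives $\kappa(S\cap Y)\le1$. If $S\cap P\ne\emptyset$, minimality forces $S\cap(P+v)=S$. But then $S\cap P=S-v$ contradicts minimality. This proves the claim.

As $S\ne V$, we may assume that $R\not\subseteq S$. Then $S\cap P=\emptyset$, so $P\not\subseteq S$. By symmetry $S\cap R=\emptyset$. Thus $S=\{v\}$, a contradiction. ∎

*Proof of Theorem 7.* Induct on $|V|$. If $|V|=1$, then $\Lambda^0=N(\Lambda)$ has one or two points, and the uniform measure is good.

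**A gluing step.** It suffices to find affine functions $\nu_1,\dots,\nu_r$ on $\Lambda$, with $r\le4$, such that:

1. exactly one of them equals $1$ at each point of $N(\Lambda)$;
2. each $\Lambda_t=\{\nu_t=0\}$ has an affine bijection onto a smaller connected system that preserves the number of zero coordinates;
3. their restrictions to $\Lambda^0$ are distinct.

Indeed, induction gives a measure $\mu_t$ on $N(\Lambda)\cap\Lambda_t$ with $\mu_t(g=1)\ge1/4$ unless $g$ vanishes on the non-empty set $\Lambda^0\cap\Lambda_t$. If some $\nu_t$ vanishes on $\Lambda^0$, then $\mu_t$ is good.

Otherwise each $\Lambda^0\cap\Lambda_t$ is a hyperplane of $\Lambda^0$, and $\nu_t$ is the only non-zero affine function on $\Lambda^0$ that vanishes on it. Hence $\mu_t(\nu_s=1)\ge1/4$ for $s\ne t$. Lemma 5 gives a mixture with $\mu(\nu_s=1)\ge1/4$ for all $s$. Every other non-zero affine function on $\Lambda^0$ satisfies the required bound under each $\mu_t$. So $\mu$ is good.

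**Case 1: all three minors at some $v$ are connected.** Use the functions (2). Conditions 1 and 2 hold. If two of the functions agreed on $\Lambda^0$, the third would be identically $1$ there. This is impossible, since its minor has a nowhere-zero vector by induction.

In the remaining cases, Lemma 8 gives $|V|\ge3$ and a pair $u,v$ with $L_{\{u,v\}}=\{0,w\}$. Connectivity gives $w_u,w_v\ne0$. Invertible linear maps of $K$ preserve the form and fix $0$, so we may assume that $w_u=w_v=(0,1)$. Then $\langle w,x\rangle=a_u+a_v$ is constant on $\Lambda$.

Let $\varphi$ replace the coordinates $x_u,x_v$ by the single coordinate $(a_u,\ b_u+b_v+1)$, and put $\Lambda'=\varphi(\Lambda)$. The fibres of $\varphi$ on $\Lambda$ are the pairs $\{x,x+w\}$. Since $a_u=a_v$ on $L$, the linear part of $\varphi$ preserves the form on $L$. So $\Lambda'$ is a system on $|V|-1$ elements.

For $S\subseteq V\setminus\{u,v\}$, the vectors of $L$ whose images under this linear part are supported on $S$ form $L_S+\{0,w\}$. Thus $\kappa(S)$ is unchanged. By the symmetry of $\kappa$, the system $\Lambda'$ is connected.

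**Case 2: $a_u+a_v=1$ on $\Lambda$.** Since $\kappa(\{u,v\})=1$, the triple $(a_u,b_u,b_v)$ takes all eight values. Both $x_u$ and $x_v$ are non-zero exactly at the values
$$p_1=010,\quad p_2=011,\quad p_3=101,\quad p_4=111.$$
At the other four values, which are the points $p_t+011$, exactly one of $x_u,x_v$ is zero.

The points $p_t$ sum to $011\neq0$, so they are affinely independent. Let $\nu_t$ be the affine function of the triple that is $1$ at $p_t$ and $0$ at the other three $p_s$. Condition 1 holds.

The zeros of $\nu_t$ are those three points and their sum $p_t+011$. So $\Lambda_t$ meets every fibre exactly once, and $\varphi$ maps it bijectively onto $\Lambda'$. Translate the new coordinate so that the value corresponding to $p_t+011$ becomes $0$. This gives condition 2.

Finally, for $s\ne t$, the function $\nu_s+\nu_t$ is non-constant on $\Lambda$ and constant on each fibre. Each fibre meets $\Lambda^0$, because adding $w$ changes $\pi$. This gives condition 3.

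**Case 3: $a_u=a_v=:a$ on $\Lambda$.** Here $\varphi$ preserves $\pi$. A point of $N(\Lambda')$ has two nowhere-zero preimages if $a=1$, and exactly one if $a=0$.

We claim that $\Lambda'$ has a good measure $\mu'$ with $\mu'(a=1)\ge1/2$. Consider the functions (2) at the new coordinate. On $N(\Lambda')$, the event $a=1$ is the disjoint union of the events $\nu_2=1$ and $\nu_3=1$. If neither function vanishes identically on $(\Lambda')^0$, any good measure works.

Otherwise $(\Lambda')^0\subseteq\Lambda'_t$ for some $t\in\{2,3\}$. Equality holds, because $(\Lambda')^0$ is non-empty and has codimension at most one. So $\Lambda'_t$ is an even system on which $a$ is non-constant. Choose $z$ uniformly among its direction vectors that change $a$. Take $x$ from Lemma 4, and output $x$ or $x+z$ with equal probability. Then $a$ is a fair bit. Any non-constant affine function on $\Lambda'_t$ is changed by $z$ with probability at least $1/2$, so this measure is good. The claim follows.

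Now sample from $\mu'$ and take a uniformly random nowhere-zero preimage. Let $g$ be affine and not identically zero on $\Lambda^0$. If $g$ is constant on fibres, then $\Pr(g=1)\ge1/4$ because $\mu'$ is good. Otherwise $g$ is a fair bit conditional on $a=1$, and again $\Pr(g=1)\ge1/4$. ∎

*Proof of Theorem 2.* Components can be treated separately, so let $G$ be connected with $n\ge2$. Apply Theorem 7 to $\Lambda_{G,\ell}$, where $\Lambda^0$ is given by $\sum\ell_vy_v=0$. The function $y_v$ vanishes on $\Lambda^0$ only if $v$ is the unique vertex with label $1$. Unless there is such a vertex, every vertex is therefore chosen with probability at least $1/4$. This includes the case $\ell\equiv1$.

If there is a unique vertex with label $1$, delete it. Gallai's theorem (Lemma 4) partitions the rest into two even sets, and one of them has at least $(n-1)/2\ge n/4$ vertices. ∎

An odd set $S$ induces at least $|S|/2$ edges. Hence
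$$n\le8f_o^*(G). \tag{3}$$

## 4. An inequality for pairs

We first construct a random order in which all vertices have the same expected weight of edges to earlier vertices.

**Lemma 9.** Let $D>0$, and let a graph on $I$ have positive edge weights $w_{ij}$ of total greater than $D|I|$. Then there are a non-empty $S\subseteq I$ and numbers $t_i>0$ $(i\in S)$ with the following property. Let the $\xi_i$ be independent and uniform on $(0,1)$, and order $S$ by increasing $t_i\xi_i$. Then, for every $i\in S$,
$$\sum_{j\in S,\ j\sim i}w_{ij}\Pr(j\text{ precedes }i)>D.$$

*Proof.* Write $w(S)$ for the total weight inside $S$. Among the non-empty sets maximising $w(S)/|S|$, choose an inclusion-minimal $S$, and call the maximum $D'>D$. There is $\delta>0$ with $D'|S'|-w(S')\ge\delta$ for all non-empty $S'\subsetneq S$.

For $y\in\mathbb R^S$ put
$$\Psi(y)=\sum_{ij}w_{ij}\,\mathbb E\max(y_i+\ln\xi_i,\ y_j+\ln\xi_j)-D'\sum_iy_i,$$
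where the first sum is over the edges inside $S$. This function is differentiable, and it is unchanged when a constant is added to all $y_i$. With $S_\tau=\{i:y_i\le\tau\}$, it differs by a bounded amount from
$$\sum_{ij} w_{ij}\max(y_i,y_j)-D'\sum_i y_i=\int_{\mathbb R}\bigl(D'|S_\tau|-w(S_\tau)\bigr)\,d\tau\ge\delta(\max y-\min y).$$
So $\Psi$ attains a minimum. At a minimum put $t_i=e^{y_i}$. The equation $\partial\Psi/\partial y_i=0$ says that the sum in the statement equals $D'$. ∎

For $\Theta>0$ define
$$\sigma(\Theta)=\int_0^1\frac{\Theta s}{\Theta s+2}\,ds=1-\frac2\Theta\ln\Bigl(1+\frac\Theta2\Bigr).$$
Call a pair $(\rho,D)$ with $0<\rho<1$ and $D>0$ *admissible* if
$$\sigma(\Theta)\,(\rho+D/\Theta)^2\ge0.4582\quad\text{for all }\Theta>0\text{ with }\rho+D/\Theta\le1.$$

**Proposition 10.** Let $Z_i$ $(i\in I)$ be random bits such that $\Pr(Z_i=1)\ge1/3$ for all $i$, $\Pr(Z_i\ne Z_j)\ge1/3$ for all $i\ne j$, and $H((Z_i)_{i\in S})\ge\gamma|S|$ for all $S\subseteq I$. Put $p_{ij}=\Pr(Z_i=Z_j=1)$. If $(\rho,D)$ is admissible, then every set $\mathcal M$ of pairs satisfies
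$$9\sum_{ij\in\mathcal M}p_{ij}\ge(1-\rho)|\mathcal M|-D|I|.$$

*Proof.* Suppose not. Then the weights $w_{ij}=1-9p_{ij}-\rho$ on $\mathcal M$ have total greater than $D|I|$. Discard the pairs with $w_{ij}\le0$. Take $S$ and the random order from Lemma 9, independently of the bits.

Fix $i\in S$, and let $j$ and $l$ range over its neighbours in $S$. Put
$$\theta_j=\Pr(j\text{ precedes }i),\qquad\Theta=\sum_j\theta_j,\qquad\bar p=\frac1\Theta\sum_j\theta_jp_{ij},\qquad r=1-9\bar p.$$
Lemma 9 gives $\rho+D/\Theta\le r\le1$. Writing $\sigma=\sigma(\Theta)$, we obtain
$$\sigma r^2\ge0.4582. \tag{4}$$
Let $V_i$ be the expected conditional variance of $Z_i$, given the order and the bits preceding $i$. We show that $V_i\le0.1204$.

**Step 1: a linear predictor.** Put $\alpha_j=\Pr(Z_j=1)$, $\alpha=\Pr(Z_i=1)$ and $Y_j=Z_j/\alpha_j-1$. Then $\mathbb EY_j^2=1/\alpha_j-1\le2$. For $j\ne l$,
$$\mathbb EY_jY_l=\frac{p_{jl}}{\alpha_j\alpha_l}-1\le\frac{\alpha_j+\alpha_l-1/3}{2\alpha_j\alpha_l}-1\le\frac12.$$
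The last inequality is equivalent to $(3\alpha_j-1)(3\alpha_l-1)\ge0$.

Also $\mathbb E(Z_i-\alpha)Y_j=p_{ij}/\alpha_j-\alpha\le-c_j$, where $c_j=\alpha-3p_{ij}$. Here $c_j>0$, because $w_{ij}>0$ implies $p_{ij}<1/9$. Hence, for all $b_j\ge0$,
$$\mathbb E\Bigl(Z_i-\alpha+\sum_jb_jY_j\Bigr)^2\le\alpha(1-\alpha)-2\sum_jb_jc_j+\frac12\Bigl(\sum_jb_j\Bigr)^2+\frac32\sum_jb_j^2. \tag{5}$$
For a fixed order, the right side bounds the expected conditional variance of $Z_i$, provided that $b_j=0$ whenever $j$ follows $i$.

**Step 2: averaging over the order.** Condition on $\xi_i=s$. The neighbours precede $i$ independently, with probabilities $q_j(s)=\min(1,st_i/t_j)$. Given $\beta_j\ge0$, take $b_j=\beta_j/q_j$ if $j$ precedes $i$, and $b_j=0$ otherwise. The mean of the right side of (5) is at most
$$\alpha(1-\alpha)-2\sum_j\beta_jc_j+\frac12\Bigl(\sum_j\beta_j\Bigr)^2+2\sum_j\frac{\beta_j^2}{q_j}.$$
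By Cauchy–Schwarz, $(\sum\beta_j)^2\le\Theta\sum\beta_j^2/\theta_j$. Choose $\beta_j=2c_j/(\Theta/\theta_j+4/q_j)$ and integrate over $s$. With $\phi(y)=\Theta y/(\Theta y+4)$, this gives
$$V_i\le\alpha(1-\alpha)-2\sum_j\frac{\theta_j}\Theta\,c_j^2\int_0^1\phi\bigl(q_j(s)/\theta_j\bigr)\,ds. \tag{6}$$

We claim that each integral is at least $\int_0^1\phi(2s)\,ds=\sigma$. Put $y(s)=q_j(s)/\theta_j$. The function $y(s)-2s$ is concave, vanishes at $0$ and has integral $0$. So it is non-negative up to some point $s_0$ and non-positive afterwards. Since $\phi$ is concave and $y$ is non-decreasing,
$$\phi(y(s))-\phi(2s)\ge\phi'(y(s))\,(y(s)-2s)\ge\phi'(y(s_0))\,(y(s)-2s).$$
The last expression has integral $0$, which proves the claim.

By (6) and the convexity of the square,
$$V_i\le\alpha(1-\alpha)-2\sigma(\alpha-3\bar p)^2.$$
For $\alpha\ge1/3$, the derivative of the right side in $\alpha$ is at most $(1-4\sigma r)/3$. This is negative by (4), since $r\le1$. Therefore
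$$V_i\le\tfrac29(1-\sigma r^2)\le0.1204=0.14\cdot0.86.$$

**Step 3: entropy.** The binary entropy function satisfies $h(p)=\psi(p(1-p))$, where
$$\psi(y)=1-\frac1{\ln2}\sum_{k\ge1}\frac{(1-4y)^k}{2k(2k-1)}$$
is increasing and concave on $[0,1/4]$. Apply the chain rule along the random order, average, and use Jensen's inequality. This gives
$$H((Z_i)_{i\in S})\le\sum_{i\in S}\psi(V_i)\le h(0.14)\,|S|<0.5843\,|S|<\gamma|S|,$$
a contradiction. ∎

**Lemma 11.** The pair $(23/32,\ 207/160)$ is admissible. So is $(0.6774,D)$ for all sufficiently large $D$.

*Proof.* The second assertion holds because $0.6774^2>0.4582$, only values $\Theta\ge D$ are relevant, and $\sigma(\Theta)\to1$ as $\Theta\to\infty$.

For the first, put $x=\Theta/2$, so that $\rho+D/\Theta=\frac{23}{32}(1+0.9/x)$. Since $\frac89(\frac{23}{32})^2>0.459$, it suffices to show that
$$F(x)=x-\ln(1+x)-\frac{8x^3}{9(x+0.9)^2}\ge0\qquad(x\ge0).$$
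We have $F(0)=0$ and
$$F'(x)=\frac{xP(x)}{9(1+x)(x+0.9)^3},\qquad P(x)=x^3-5.3x^2+0.27x+6.561.$$
Since $P(0)>0$, $P(4.9)=-1.72$ and $P(5)=0.411$, the cubic has one negative root, one root in $(0,4.9)$, and one root $x_0\in(4.9,5)$. So $x_0$ is the only local minimum of $F$ on $(0,\infty)$. On $[x_0,5]$ we have $0\le P\le0.411$, and hence $F'<0.001$. Finally,
$$F(5)=5-\ln6-\frac{1000}{313.29}>0.016.$$
Thus $F(x_0)>0$. ∎

**Corollary 12.** Let $\Lambda$ be an even system, let $(g_i)_{i\in I}:\Lambda\to\mathbb F_2^I$ be a surjective affine map, and let $\mathcal M$ be a set of pairs from $I$. Let $M$ be the maximum, over $x\in N(\Lambda)$, of the number of pairs $ij\in\mathcal M$ with $g_i(x)=g_j(x)=1$. Then
$$|\mathcal M|\le32M+4.6|I|\qquad\text{and}\qquad|\mathcal M|\le27.9M+O(|I|).$$

*Proof.* By Lemma 6, the bits $Z_i=g_i(X)$ satisfy the hypotheses of Proposition 10. Also $M\ge\sum_{ij\in\mathcal M}p_{ij}$. Apply the proposition with the two pairs in Lemma 11, noting that $9/(1-0.6774)<27.9$. ∎

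Theorem 3 follows by applying Corollary 12 to the even system $\Lambda_{G,0}$ and the functions $y_v$.

## 5. Proof of Theorem 1

Delete the isolated vertices of $G$. Write $V$ for its vertex set, $A$ for its adjacency matrix, $\Gamma(v)$ for the neighbourhood of $v$, and $e(U)$ for the number of edges inside $U$. Put $f=f_o^*(G)$.

**Lemma 13.** Let $T\subseteq V$, and let $W$ be the set of all vertices of $G$ with an odd number of neighbours in $T$. For each $t\in T$, suppose that $r_t$ is a vertex with $\Gamma(r_t)\cap T=\{t\}$. Put $U=W\setminus\{r_t:t\in T\}$. Then
$$|U|\le4f,\qquad e(U)\le32f+4.6|U|,\qquad e(U)\le27.9f+O(|U|).$$

*Proof.* Let $\Omega$ be the set of $y\in\mathbb F_2^V$ that are supported on $T\cup W$ and satisfy
$$(Ay)_t=1\quad(t\in T\cap W),\qquad (Ay)_t=y_t\quad(t\in T\setminus W). \tag{7}$$
The $r_t$ are distinct vertices of $W$. The variable $y_{r_t}$ occurs in the equation for $t$ and in no other. So the remaining coordinates in $T\cup W$, including those in $U$, can be chosen freely. In particular, $\dim\Omega=|J|$, where $J=W\setminus T$.

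Define $\iota:\Omega\to K^J$ by $\iota(y)=(y_v+1,(Ay)_v)_{v\in J}$. This map is injective. Indeed, the difference $z$ of two points with the same image is supported on $T$, and $Az$ vanishes on $J$ and on $T\cap W$. Hence $z_t=(Az)_{r_t}=0$ for all $t\in T$.

For $y\in\Omega$ and $v\notin J$ we have $y_v(1+(Ay)_v)=0$. So $\operatorname{supp}y$ is an odd set whenever $\iota(y)$ is nowhere zero. Moreover,
$$\pi(\iota(y))=\sum_{v\in V}y_v\bigl(1+(Ay)_v\bigr)=\sum_{v\in V}y_v.$$
Adding the equations (7) gives
$$\sum_{v\in W}y_v=|T\cap W|+\sum_{t\in T\setminus W}y_t.$$
The set $T\cap W$ consists of the odd-degree vertices of $G[T]$, so it has even size. Hence $\pi(\iota(y))=0$, and $\iota(\Omega)$ is an even system on $J$.

Apply Corollary 12 to the functions $y_v$ $(v\in U)$ and the edges of $G[U]$. This gives both bounds on $e(U)$.

Finally, apply Lemma 4 to a direction that changes every $y_v$ with $v\in U$. This gives two odd sets that together cover $U$. One of them has at least $|U|/2$ vertices, and therefore induces at least $|U|/4$ edges. ∎

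It remains to choose $T$ so that $U$ contains nearly a quarter of the edges.

Fix an integer $k\ge2$. For $C\subseteq V$, let $\Gamma(C)$ be the set of all vertices with a neighbour in $C$. Choose $C$ to maximise $|\Gamma(C)|-(k-\frac12)|C|$, and put $P_c=\{v:\Gamma(v)\cap C=\{c\}\}$ for $c\in C$.

Comparing $C$ with $C-c$ shows that $|P_c|\ge k$. Comparing $C$ with $C+u$ shows that every vertex $u$ has at most $k-1$ neighbours outside $\Gamma(C)$. Therefore
$$e(\Gamma(C))\ge m-(k-1)n. \tag{8}$$

Put each $c\in C$ into $T$ independently with probability $(1+\varepsilon)/2$. Independently, choose $r_c\in P_c$ uniformly for each $c\in C$. Define $W$ and $U$ as in Lemma 13. Since $r_c\notin W$ when $c\notin T$, we have $U=W\setminus\{r_c:c\in C\}$.

Let $uv$ be an edge inside $\Gamma(C)$. Let $a$ and $b$ be the sizes of $\Gamma(u)\cap C$ and $\Gamma(v)\cap C$, named so that $1\le a\le b$. Let $d$ be the size of the symmetric difference of these two sets, so that $d\equiv a+b \pmod 2$. Expanding the two parity indicators gives
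$$4\Pr(u,v\in W)=1-(-\varepsilon)^a-(-\varepsilon)^b+(-\varepsilon)^d, \tag{9}$$
with the convention $0^0=1$. Put $Q_{uv}=4\Pr(u,v\in U)$.

**Proof of (c).** Take $\varepsilon=0$ and $k=1000$. By (9), $Q_{uv}\ge1-2/k=0.998$. So (8) and Lemma 13 give
$$0.998(m-999n)\le4\,\mathbb E\,e(U)\le111.6f+O(n).$$
Since $111.6/0.998<112$, this proves (c).

**Proof of (a) and (b).** Take $\varepsilon=0.12$ and $k=6$, and put $Q_0=32/37<0.8649$. We use (9) in four cases.

1. Let $a\ge2$. Then neither end is any $r_c$. If $d$ is even, then $Q_{uv}\ge1-2\varepsilon^2>Q_0$. If $d$ is odd, then one of $a,b$ is odd, so $Q_{uv}\ge1-\varepsilon-\varepsilon^2=0.8656>Q_0$.
2. Let $a=b=1$. If $d=0$, then $Q_{uv}\ge2(1+\varepsilon)\cdot\frac23>Q_0$. If $d=2$, then $Q_{uv}\ge(1+\varepsilon)^2(\frac56)^2>0.87>Q_0$.
3. Let $a=1$, $b\ge2$ and $d\ge2$. Then $Q_{uv}\ge\frac56(1+\varepsilon-\varepsilon^2-\varepsilon^3)>0.9>Q_0$.
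4. Otherwise $a=1$, $b=2$ and $d=1$. So $u\in P_c$ for one of the two vertices $c\in\Gamma(v)\cap C$, and $Q_{uv}=0.9856\,(1-1/|P_c|)$.

Only edges of the fourth kind can have $Q_{uv}<Q_0$. For fixed $v$ and $c$ there are at most $|P_c|$ of them. Since $|P_c|\ge6$, their total shortfall below $Q_0$ is at most
$$\max\bigl\{0,\ 0.9856-|P_c|(0.9856-Q_0)\bigr\}<0.262.$$
There are at most $2n$ relevant pairs $(v,c)$. Together with (8), this gives
$$4\,\mathbb E\,e(U)\ge\tfrac{32}{37}(m-5n)-0.524n.$$
By Lemma 13, it follows that
$$m\le\tfrac{37}8\bigl(32f+4.6\,\mathbb E|U|\bigr)+5.61n. \tag{10}$$

Each vertex lies in $W$ with probability at most $0.56$, so $\mathbb E|U|\le0.56n$. Substituting this in (10) gives $m\le148f+18n$, which is (b).

Alternatively, substitute $|U|\le4f$ from Lemma 13 and $n\le8f$ from (3). Then (10) gives
$$m\le\tfrac{37}8\cdot50.4f+44.88f=277.98f.$$
This proves (a). ∎
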